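\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\pts}{\mathbf{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grQ}{\gr_{\Q}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFAA}{\widehat{\mathit{CFAA}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
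\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An absolute rational grading on bordered Floer homology]{An absolute rational grading on bordered Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algebraic description of the Huang--Ramos grading on bordered Heegaard Floer homology. In torsion Spin$^c$ structures, it is determined by the relative Spin$^c$ structure and a coset in a rational Heisenberg group. This coset defines an invariant absolute grading on the modules and bimodules. Its pairing formula recovers the absolute $\Q$-grading of Ozsv\'ath and Szab\'o, with a correction equal to $3/4$ of a Maslov index. No other coefficient is possible, and the formula characterizes the absolute $\Q$-grading.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o~\cite{os1} associate to a closed oriented 3-manifold $Y$ a group $\HF(Y)$, which we take with coefficients in $\Z/2$. In a torsion Spin$^c$ structure, that is, one whose first Chern class is torsion, this group has an absolute $\Q$-grading $\grQ$, defined in~\cite{os3} by means of four-dimensional cobordisms. Bordered Heegaard Floer homology~\cite{lot} computes $\HF(Y)$ by cutting $Y$ along a surface, but it gives this grading only up to a shift. In this paper, we recover the shift.

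We first recall what is known. To a parametrized surface $F$ of genus $k$, Lipshitz, Ozsv\'ath and Thurston associate an algebra $\A(F)$, with idempotents indexed by subsets $s\subset[2k]=\{1,\dots,2k\}$. To a bordered 3-manifold $Y$ they associate modules $\CFA(Y)$ and $\CFD(Y)$, whose tensor products compute $\HF$. The algebra is graded by a noncommutative group, and the modules have relative gradings. These determine the \emph{relative} $\Q$-grading on $\HF$~\cite{lotq}. Absolute $\Z/2$-gradings on the modules were studied in~\cite{hlw,pet}.

Huang and Ramos~\cite{hr2} defined an absolute grading of a different kind. The algebra is graded by a groupoid $G(F)$, whose morphism sets $G(s,t)$ consist of homotopy classes of nonvanishing vector fields on $F\times[0,1]$ with boundary values $v_s$ and $v_t$. A generator $x$ of a module is graded by the class of a vector field $v_x$, which lies in a set $S(Y)$ of homotopy classes of fields on $Y$. Both $G(F)$ and $S(Y)$ carry a $\Z$-action, written $\lambda^n$. Their pairing theorem says that $v_{x_1}\cup v_{x_2}$ is the field which grades $x_1\otimes x_2$ in the closed theory of~\cite{hr1}. This determines $\grQ$ in principle, through the Gompf invariant of the glued field, but it gives no rule for computing $\grQ$ from the two pieces. An extension to bimodules is announced in~\cite[Rem.~1.5]{hr2}. Invariance is not proved there, although Levine~\cite{lev} notes that it follows along the lines of~\cite{hr1}.

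We need some notation. Let $H=H_1(F;\Q)$, with intersection form $\omega$ (its sign is fixed in \S\ref{sub:heis}). Let $\HH$ be the group $\Q\times H$ with product
\begin{equation}\label{eq:prod}
(t,a)(t',a')=(t+t'+\omega(a,a'),\,a+a'),
\end{equation}
and put $\lambda^t=(t,0)$. A Lagrangian subspace $L\subset H$ is a subgroup $0\times L$ of $\HH$. Given cosets $\Lambda_1\in L_1\backslash\HH$ and $\Lambda_2\in\HH/L_2$, the set $\Lambda_1\Lambda_2$ contains at most one element $\lambda^t$. If it contains one, we write $\Lambda_1*\Lambda_2=t$.

A manifold $Y$ with boundary $\pm F$ has a Lagrangian $L_Y=\ker(H\to H_1(Y;\Q))$. A field $v$ on $Y$ is \emph{torsion} if $c_1(v^\perp)\in H^2(Y)$ is torsion, and $S_{\rm tor}(Y)\subset S(Y)$ is the set of torsion classes. We fix a reference Lagrangian $\ell\subset H$, and we write $\tau$ for the Maslov index (\S\ref{sub:maslov}). Our results are the following five theorems, of which the third is the central one.

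\begin{thm}\label{thm:alg}
On the part of $G(F)$ with $|s|=|t|=k$, there is a $\Z$-equivariant functor $\F$ to $\HH$ which is injective on each $G(s,t)$. It identifies this part of $G(F)$ with the corresponding part of the grading groupoid of~\cite{lot}, and it identifies the two gradings on $\A(F)$.
\end{thm}

\begin{thm}\label{thm:mod}
For every bordered 3-manifold $Y$ with boundary $F$, there is a map $\Theta:S_{\rm tor}(Y)\to L_Y\backslash\HH$ with the following properties.
\begin{enumerate}[(a)]
\item $\Theta(v\cdot g)=\Theta(v)\F(g)$ for $g\in G(F)$.
\item Two torsion fields with the same boundary value are homotopic if and only if they have the same relative Spin$^c$ structure and the same image under $\Theta$.
\item The function $\gr(x)=\Theta(v_x)$ grades the torsion summands of $\CFA(Y)$, and their graded homotopy types are invariants of $Y$.
\end{enumerate}
If the boundary is $-F$, the same holds with $\HH/L_Y$, the left action and $\CFD(Y)$.
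\end{thm}

The grading $\grQ$ extends to all torsion fields on a closed manifold, as we recall in \S\ref{sec:fields}.

\begin{thm}\label{thm:pair}
Let $\partial Y_1=F=-\partial Y_2$, and let $v_i\in S_{\rm tor}(Y_i)$ agree along $F$. Then $v_1\cup v_2$ is torsion if and only if $\Theta(v_1)*\Theta(v_2)$ is defined, and in that case
\[
\grQ(v_1\cup v_2)=\Theta(v_1)*\Theta(v_2)+\tfrac34\,\tau(L_{Y_1},L_{Y_2},\ell).
\]
In particular, the Ozsv\'ath--Szab\'o grading of a torsion generator is
\begin{equation}\label{eq:main}
\grQ(x_1\otimes x_2)=\gr(x_1)*\gr(x_2)+\tfrac34\,\tau(L_{Y_1},L_{Y_2},\ell).
\end{equation}
\end{thm}

For manifolds with two boundary components, $*$ is a composition of correspondences; see \S\ref{sub:glue}.

\begin{thm}\label{thm:bimod}
The grading $\gr$ extends to the torsion summands of $\CFAA$, $\CFDA$ and $\CFDD$, for all idempotents, and their graded homotopy types are invariants. If $Y_1$ and $Y_2$ are glued along one boundary component $F$, then every torsion generator of the union satisfies
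\[
\gr(x_1\cup x_2)=\lambda^{\frac34\tau(L_1',L_2',\ell)}\,\gr(x_1)*\gr(x_2).
\]
Here $L_i'\subset H$ is the composition of $L_{Y_i}$ with the reference Lagrangian of the other boundary component of $Y_i$, if there is one.
\end{thm}

\begin{thm}\label{thm:uniq}
Let $c\in\Q$. Suppose that every closed or bordered Heegaard diagram is given a lift of its relative grading (Definition~\ref{def:lift}), and that:
\begin{enumerate}[(i)]
\item for closed $Y$, the graded group $\bigoplus_{\fs\text{ torsion}}\HF(Y,\fs)$ depends only on $Y$, and it lies in degree $0$ for $Y=S^3$;
\item equation~\eqref{eq:main} holds for these lifts, with $c$ in place of $3/4$.
\end{enumerate}
Then $c=3/4$, and the lifts of closed diagrams equal $\grQ$. The lifts of bordered diagrams differ from $\gr$ by a shift which depends only on the parametrized boundary.
\end{thm}

Thus the absolute $\Q$-grading is determined by the relative one and by cutting along surfaces. In \S\ref{sub:app} we apply these theorems to the algorithm of~\cite{lotc}, to unions of knot complements, and to non-torsion Spin$^c$ structures on closed manifolds.

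\begin{rmk}
The hypotheses of Theorems~\ref{thm:alg} and~\ref{thm:mod} cannot be dropped. The element $\lambda$ acts freely on $\HH$ and on $L\backslash\HH$. It has finite order on a non-torsion class, and it has order $2\,\big||s|-k\big|$ on $G(s,t)$ when $|s|\neq k$.

We do not obtain a closed formula for $\grQ$ in terms of an arbitrary Heegaard diagram; the lack of a simple formula is noted in~\cite{lotq}. The grading of a bordered diagram is explicit up to one rational number, which we fix from one known filling or from a factorization into Dehn twists. We do not treat bordered sutured manifolds.
\end{rmk}

The Maslov index enters through Wall's non-additivity of the signature~\cite{wall}, as it does in the framing anomaly of quantum invariants~\cite{tur}. Morita~\cite{mor} used signature defects in a related way to study surface bundles.

In \S\ref{sec:alg} we describe the grading group. In \S\ref{sec:mod} we define $\gr$ on Heegaard diagrams. In \S\ref{sec:fields} we prove an identity relating the four closed manifolds built from four bordered ones. We use it in \S\ref{sec:pair} to prove the pairing formulas and to construct $\Theta$ and $\F$. Invariance, uniqueness and the applications are in \S\ref{sec:inv}.

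\section{The grading on the algebra}\label{sec:alg}

\subsection{The Heisenberg group}\label{sub:heis}
Let $\ZZ=(Z,\pts,M,z)$ be a pointed matched circle representing $F$, with $k\ge1$. The orientation of $Z\setminus z$ orders the $4k$ points of $\pts$. On the space $\Q^{\pts}$ of $0$-chains, let $\omega$ be the skew form with $\omega(p,q)=1/2$ for $p<q$. Formula~\eqref{eq:prod} makes $\Q\times\Q^{\pts}$ a group.

We identify a class in $H_1(Z\setminus z,\pts)$ with its boundary. The number $\omega(p,q'-q)$ is the average multiplicity of the chord $[q,q']$ at $p$. Hence the grading group $G'(4k)$ of~\cite[\S3.3]{lot} is a subgroup of $\Q\times\Q^{\pts}$. We write $\gr'$ for the grading of $\A(F)$ by this group.

The kernel of $M_*:\Q^{\pts}\to\Q^{[2k]}$ is spanned by the differences of matched points, and it is identified with $H$. The restriction of $\omega$ is the intersection form up to sign, and this is the form we use. Let $H_\Z\subset H$ be the integral lattice. Replacing $\ZZ$ by $-\ZZ$ preserves $H$ and negates $\omega$, so $\HH(-\ZZ)$ is the opposite group of $\HH(\ZZ)$.

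For $s\subset[2k]$ with complement $\bar s$, put
\[
b_s=\frac14\sum_{M(p)\in s}p\;-\;\frac14\sum_{M(p)\in\bar s}p,
\]
so that $b_{\bar s}=-b_s$. For $|s|=|t|$, let $G'(s,t)$ be the set of $(j,u)\in G'(4k)$ with $M_*u=t-s$. These sets form the grading groupoid of~\cite{lot}; see also~\cite[\S2.5]{hr2}. For $g=(j,u)\in G'(s,t)$, define
\begin{equation}\label{eq:ref}
\bar g=(0,b_s)\,g\,(0,-b_t)=\big(j+\omega(b_s,u)-\omega(b_s+u,b_t),\;b_s+u-b_t\big)\in\HH.
\end{equation}
We use the same formula for rational $j$ and $u$. The map $g\mapsto\bar g$ is a functor, so $\gr(a)=\overline{\gr'(a)}$ is a grading on $\A(F)$. It is the refined grading of~\cite{lot}, for a symmetric choice of rational refinement data.

\begin{lemma}\label{lem:gen}
The groupoid formed by the $G'(s,t)$ with $|s|=|t|=k$ is generated by $\lambda$ and the gradings of algebra generators. The image of $G'(s,t)$ in $H$ under~\eqref{eq:ref} is a coset of $H_\Z$, and each fiber is a single $\Z$-orbit.
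\end{lemma}

\begin{proof}
The second statement holds because $G'(4k)$ is a central extension of $H_1(Z\setminus z,\pts)$ by $\Z$. For the first, note that two subsets which differ in one element are joined by a Reeb chord, in one direction or the other. So the generated subgroupoid is connected. A chord with matched endpoints $p<p'$ is a loop at any $s$ containing $M(p)$, with image $p'-p$. These classes generate $H_\Z$.
\end{proof}

\subsection{The Maslov index}\label{sub:maslov}
Given Lagrangians $L_1,\dots,L_n\subset H$, let $V$ be the space of $u=(u_1,\dots,u_n)\in\bigoplus L_i$ with $\sum u_i=0$. The bilinear form
\[
Q(u,u')=\sum_{i<j}\omega(u_i,u'_j)
\]
is symmetric on $V$. We write $Q(u)=Q(u,u)$, and we let $\tau(L_1,\dots,L_n)$ be the signature of $Q$. For $n=3$ this is an antisymmetric function and a cocycle. For $n=4$ it equals $\tau(L_1,L_2,L_3)+\tau(L_1,L_3,L_4)$; see~\cite{tho}. Consequently
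\begin{multline}\label{eq:cocycle}
\tau(L_1,L_2,L_3,L_4)\\=\tau(L_1,L_2,\ell)-\tau(L_3,L_2,\ell)+\tau(L_3,L_4,\ell)-\tau(L_1,L_4,\ell).
\end{multline}

\section{The grading on the modules}\label{sec:mod}

\subsection{Domains}\label{sub:dom}
A \emph{diagram} is a Heegaard diagram with zero, one or two boundary components. All diagrams, including those obtained by gluing, are assumed to be provincially admissible; for a closed diagram this means weakly admissible. This is automatic when an admissible diagram is glued to a provincially admissible one.

Let $\HD$ be a diagram with boundary $\ZZ$ for a manifold $Y$, and let $o(x)\subset[2k]$ be the set of $\alpha$-arcs occupied by a generator $x$. Domains have rational coefficients and multiplicity zero at $z$. For a domain $B$ from $x$ to $y$, let $\partial B\in\Q^{\pts}$ be the $0$-chain representing the part of its boundary in $Z$. Then $M_*\partial B=o(y)-o(x)$. Following~\cite[Ch.~10]{lot}, put
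\[
g'(B)=\big(-e(B)-n_x(B)-n_y(B),\;\partial B\big),\qquad g(B)=\overline{g'(B)}\in\HH,
\]
where $e$ is the Euler measure and $n_x$ is the point measure. By~\cite[Ch.~10]{lot}, concatenation of domains satisfies $g'(B_1+B_2)=g'(B_1)g'(B_2)$. The proof is bilinear in the two domains, so it applies to rational ones; compare~\cite[\S3]{lotq}. For a closed diagram we take $H=0$ and $\HH=\Q$.

Suppose now that $\HD$ has two boundary components $\ZZ_0$ and $\ZZ_1$, joined by an arc as in~\cite{lotb}. Cutting along the arc gives the drilled diagram, whose boundary is $\ZZ_0\#\ZZ_1$, so that $H=H(\ZZ_0)\oplus H(\ZZ_1)$. We apply all definitions to the drilled diagram and the drilled manifold. The basepoint lies on one side of the cut, and domains may cover the other side.

We make one change in this case: the corners created by the cut count as right angles in $e(B)$. This makes $e$ additive under gluing. It alters $e(B)$ by half the multiplicity of $B$ along the cut. That multiplicity is $\pm(w(y)-w(x))$, where $w(x)$ is the number of occupied arcs ending on $\ZZ_0$ minus the genus of $\ZZ_0$. So the change preserves multiplicativity. It does not affect periodic domains or the domains counted by the bimodule operations.

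The periodic domains form the space $H_2(Y,\partial Y;\Q)$, and $P\mapsto\partial P$ maps this space onto $L_Y$. Regarding $P$ as a domain from $x$ to $x$, we have $g(P)=(-c_x(P),\partial P)$, where
\[
c_x(P)=e(P)+2n_x(P)-2\omega(b_{o(x)},\partial P).
\]
When $\partial P=0$, this is the value of $c_1(\fs(x))$ on $P$, by~\cite[Prop.~7.5]{os2}. Define
\[
A_x=\{a\in H:\ 2\omega(a,\partial P)=c_x(P)\text{ for all periodic domains }P\}.
\]
This set is nonempty exactly when $\fs(x)$ is torsion, and it is then a translate of $L_Y$. In this case we call $x$ a \emph{torsion generator}.

\subsection{Lifts}

\begin{definition}\label{def:lift}
A \emph{lift} of the relative grading of $\HD$ is a function $\gr$ from the torsion generators to $L_Y\backslash\HH$ such that $\gr(y)=\gr(x)g(B)$ for every domain $B$ from $x$ to $y$.
\end{definition}

\begin{lemma}\label{lem:lift}
Lifts exist, and any two differ by multiplication by a single $\lambda^t$. For every lift, the coset $\gr(x)$ projects onto $A_x$.
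\end{lemma}

\begin{proof}
The stabilizer of the coset $L_Y(t,a)$ is $\{(-2\omega(a,h),h):h\in L_Y\}$. So the coset is fixed by every $g(P)$ exactly when $a\in A_x$. The cosets over $A_x$ form one orbit of the center of $\HH$.

The obstruction to joining two generators by a domain is the difference of their Spin$^c$ structures in $H^2(Y;\Q)$, and it vanishes if both are torsion. Hence a choice of coset over $A_x$ for one torsion generator extends uniquely to a lift.
\end{proof}

By the index formula in~\cite[Ch.~10]{lot}, a domain $B$ which contributes to $m_{l+1}(x,a_1,\dots,a_l)$ satisfies $g'(B)=\lambda^{l-1}\gr'(a_1)\cdots\gr'(a_l)$. Therefore a lift is a grading on the torsion summands of $\CFA(\HD)$. If the boundary is $-\ZZ$, a lift takes values in $\HH(\ZZ)/L_Y$. Since $b_{\bar s}=-b_s$, it is a grading on the torsion summands of $\CFD(\HD)$. The same holds for the bimodules, whose relative gradings are defined by $g'(B)$ in~\cite[\S6]{lotb}.

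For a closed diagram, $\grQ$ is a lift, by the formula of Lee and Lipshitz~\cite{ll}. We will also use the standard fact that
\begin{equation}\label{eq:nonzero}
\HF(Y,\fs)\ne0\quad\text{for every closed $Y$ and every torsion $\fs$.}
\end{equation}
Indeed, the totally twisted group $\mathit{HF}^\infty(Y,\fs)$ is $(\Z/2)[U,U^{-1}]$ with the trivial action of $H^1(Y)$~\cite[Thm.~10.12]{os2}. If $\HF(Y,\fs)$ vanished, Nakayama's lemma would make the twisted complexes acyclic after localization at the augmentation ideal. In particular, every closed diagram has a torsion generator.

\subsection{Gluing}\label{sub:glue}
Let $\HD_1$ have boundary $\ZZ_0\sqcup\ZZ$ and let $\HD_2$ have boundary $-\ZZ\sqcup\ZZ_2$, where $\ZZ_0$ and $\ZZ_2$ may be empty. For subsets $\Lambda_1$ and $\Lambda_2$ of the two Heisenberg groups, define
\[
\Lambda_1*\Lambda_2=\{(t_1+t_2,a_0,a_2):\ (t_1,a_0,a)\in\Lambda_1,\ (t_2,-a,a_2)\in\Lambda_2\text{ for some }a\}.
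\]
This operation is associative, and it extends the one in the introduction. Periodic domains in $\HD_1\cup\HD_2$ are matching pairs of periodic domains, so $L_{Y_1\cup Y_2}=L_{Y_1}*L_{Y_2}$.

\begin{lemma}\label{lem:glue}
Let $\gr_i$ be a lift for $\HD_i$. A generator $x_1\cup x_2$ of $\HD_1\cup\HD_2$ is torsion if and only if both $x_i$ are torsion and $\gr_1(x_1)*\gr_2(x_2)$ is nonempty. The function $\gr_1*\gr_2$ is a lift for $\HD_1\cup\HD_2$.
\end{lemma}

\begin{proof}
Say that $g_1=(j_1,h_0,h)$ and $g_2=(j_2,-h,h_2)$ \emph{match}, and put $g_1*g_2=(j_1+j_2,h_0,h_2)$. The form on $H(\ZZ)$ has opposite signs on the two sides, so
\begin{equation}\label{eq:equiv}
(\Lambda_1g_1)*(\Lambda_2g_2)=(\Lambda_1*\Lambda_2)(g_1*g_2).
\end{equation}
In particular, a nonempty composition of cosets is a coset of $L_{Y_1}*L_{Y_2}$.

Let $B$ be a domain in the union, with pieces $B_1$ and $B_2$. We claim that $g(B_1)$ and $g(B_2)$ match and that $g(B)=g(B_1)*g(B_2)$. The Euler measure and the point measures are additive. The chains in~\eqref{eq:ref} have total degree zero, and on such chains the form of a connected sum of two circles is the sum of their forms. The terms coming from $\ZZ$ and $-\ZZ$ cancel, because $u$, $b_s$, $b_t$ and $\omega$ all change sign. This proves the claim.

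In particular, $c_{x_1\cup x_2}(P)=c_{x_1}(P_1)+c_{x_2}(P_2)$ for periodic domains. The conditions $(a_0,a)\in A_{x_1}$ and $(-a,a_2)\in A_{x_2}$ form a linear system. It has a solution exactly when $c_{x_1}(P_1)+c_{x_2}(P_2)=0$ for all pairs which glue to a periodic domain with $\partial P=0$. This proves the first statement. The second follows from the claim and~\eqref{eq:equiv}.
\end{proof}

\subsection{The normalization}\label{sub:norm}
We call the diagrams in the next lemma \emph{test diagrams}.

\begin{lemma}\label{lem:test}
Every Lagrangian $L\subset H$ is the Lagrangian of an admissible handlebody diagram with boundary $\ZZ$ which has the following property. For each $k$-element set $S\subset\pts$ on which $M$ is injective, there is a generator $x_S$ with $o(x_S)=M(S)$. Moreover, there is an integral domain $B$ from $x_S$ to $x_T$ with $\partial B=T-S$.
\end{lemma}

\begin{proof}
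The mapping class group acts transitively on rational Lagrangians, so there is a handlebody with Lagrangian $L$. Take a genus $k$ diagram for it. Push a finger of each $\beta$-circle towards $z$ and then along a collar of the boundary. This gives $k$ parallel arcs, one in each $\beta$-circle, which cross all $4k$ ends of the $\alpha$-arcs.

Let $x_S$ use the $i$th parallel arc at the $i$th point of $S$. The domain $B$ is a signed sum of $k$ rectangles in the collar, where the $i$th rectangle lies between the $i$th arc and the boundary. Further finger moves make the diagram admissible~\cite[\S4.4]{lot}, and they preserve these generators and domains.
\end{proof}

For each pair $\pm\ZZ$, choose test diagrams $\K_{\ZZ}$ and $\K_{-\ZZ}$, with these boundaries and with the reference Lagrangian $\ell$. Choose lifts $\kappa_{\pm\ZZ}$ for them such that $\kappa_{\ZZ}*\kappa_{-\ZZ}=\grQ$ on $\K_\ZZ\cup\K_{-\ZZ}$.

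\begin{definition}\label{def:gr}
Given a diagram $\HD$, close off each boundary component $\ZZ$ with $\K_{-\ZZ}$. We denote by $\gr$ the lift for $\HD$ whose composition with the lifts $\kappa_{-\ZZ}$ equals $\grQ$ on the resulting closed diagram.
\end{definition}

This lift exists and is unique, by~\eqref{eq:nonzero} and Lemmas~\ref{lem:lift} and~\ref{lem:glue}. In \S\ref{sub:theta} we will see that $\gr(x)=\Theta(v_x)$.

\section{Vector fields and the signature}\label{sec:fields}

In this section, a bordered manifold is \emph{left} if its boundary is $F$, and \emph{right} if its boundary is $-F$. We identify the normal directions of $F$ on the two sides. We use the following known facts.

\begin{enumerate}[(V1)]
\item The field $v_x$ is obtained from a gradient field by local changes near the flow lines through $x$ and $z$ and near the boundary critical points. Its boundary value is $v_s$, where $s=o(x)$ on the left and $\bar s=o(x)$ on the right. The field of a glued generator $x_1\cup x_2$ is $v_{x_1}\cup v_{x_2}$~\cite[\S3.3 and Thm.~4.3]{hr2}.
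\item For a torsion field $v$ on a closed manifold, Gompf~\cite{gom} defines $\theta(v)=c_1(X)^2-2\chi(X)-3\sigma(X)$, where $X$ is an almost complex filling inducing $v^\perp$. We have $\theta(\lambda v)=\theta(v)+4$, and $\grQ(x)=\theta(v_x)/4+C$ for a universal constant $C$~\cite[Thm.~1.1 and \S4]{hr1}. We put $\grQ(v)=\theta(v)/4+C$.
\item In a closed diagram, $\langle c_1(v_x^\perp),P\rangle=e(P)+2n_x(P)$~\cite[Prop.~7.5]{os2}. We orient the planes $v^\perp$ so that this is the sign.
\item Let $B$ be an integral domain from $x$ to $y$. Let $a$ be an algebra generator with initial idempotent $o(x)$ and $\gr'(a)=\lambda^ng'(B)$. Then $[v_x]\cdot\gr_{\rm top}(a)=\lambda^n[v_y]$, where $\gr_{\rm top}(a)\in G(F)$ is the Huang--Ramos grading~\cite[Prop.~3.5]{hr2}.
\end{enumerate}

\subsection{Relative Chern classes}
Fix $s$ with $|s|=k$. The bundle $v_s^\perp$ extends over a 3-manifold, so it is trivial. Fix a trivialization $\xi$ of it.

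\begin{lemma}\label{lem:chern}
There is a linear map $\delta:H\to\Q$ such that
\[
\langle c_1(v_x^\perp,\xi),P\rangle=c_x(P)+\delta(\partial P)
\]
for every left or right generator $x$ with boundary value $v_s$ and every periodic domain $P$.
\end{lemma}

\begin{proof}
Put $\delta_x(P)=\langle c_1(v_x^\perp,\xi),P\rangle-c_x(P)$. By (V1) and (V3), we have $\delta_x(P)+\delta_y(P')=0$ whenever $x$ is on the left, $y$ is on the right and $\partial P+\partial P'=0$. Every element of $H$ is the boundary of a periodic domain in a test diagram on each side. It follows that there is a single function $\delta:H\to\Q$ with $\delta_x(P)=\delta(\partial P)$ for all $x$. This function is linear on every Lagrangian.

For $k\ge2$, such a function is linear; compare~\cite{ep}. To see this, take $a,b\in H$. Choose $a',b'$ orthogonal to both, with $\omega(a',b')=-\omega(a,b)$. Then $a\pm a'$ is orthogonal to $b\pm b'$, and
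\[
\delta(a+b)\pm\delta(a'+b')=\delta(a\pm a')+\delta(b\pm b')=\delta(a)+\delta(b)\pm\big(\delta(a')+\delta(b')\big).
\]
Adding the two equations gives $\delta(a+b)=\delta(a)+\delta(b)$.

For $k=1$, take the boundary connected sum of each left diagram with a fixed genus one diagram and generator. This preserves $c_x(P)$. It also preserves $v_x$ outside a neighborhood of the flow line through $z$, and the surface representing $P$ avoids that neighborhood. Two trivializations over the punctured torus differ by a class in $H^1$. So $\delta$ differs by a linear map from the restriction of the corresponding function in genus two.
\end{proof}

For any left or right field $v$ on $Y$ with boundary value $v_s$, we now put
\[
c_v(P)=\langle c_1(v^\perp,\xi),P\rangle-\delta(\partial P),\qquad P\in H_2(Y,\partial Y;\Q).
\]
This does not depend on $\xi$. We define $A_v$ from $c_v$ as in \S\ref{sub:dom}, using $-\omega$ on the right. Then $A_{v_x}=A_x$. As in Lemma~\ref{lem:glue}, a glued field $v_1\cup v_2$ is torsion exactly when $A_{v_1}$ meets $-A_{v_2}$.

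\subsection{Four bordered manifolds}
Let $Y_1,Y_3$ be left and let $Y_2,Y_4$ be right, with Lagrangians $L_i$. Let $v_i$ be fields on them with the same boundary value $v_s$, and let $\Lambda_i$ be any coset of $L_i$ over $A_{v_i}$. If $i$ is odd, $j$ is even and $v_i\cup v_j$ is torsion, define the \emph{defect}
\[
D_{ij}=\grQ(v_i\cup v_j)-\Lambda_i*\Lambda_j-\tfrac34\tau(L_i,L_j,\ell).
\]

\begin{prop}\label{prop:four}
If all four glued fields are torsion, then $D_{12}-D_{32}+D_{34}-D_{14}=0$.
\end{prop}

\begin{proof}
We write $\sum\pm$ for the alternating sum over the four pairs, and $\tau$ for $\tau(L_1,L_2,L_3,L_4)$. Indices are taken modulo $4$. There are four steps.

\textsc{Step 1}: We compute $\sum\pm\Lambda_i*\Lambda_j$.

For odd $i$, let $A_i=A_{v_i}$ and $\Lambda_i'=\Lambda_i$. For even $i$, let $A_i=-A_{v_i}$ and $\Lambda_i'=\Lambda_i^{-1}$. In both cases $\Lambda_i'\in L_i\backslash\HH$, and
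\[
A_i=\{a:\ 2\omega(a,\partial P)=c_{v_i}(P)\text{ for all }P\}.
\]
The coset $\Lambda_i'$ is the graph of a function $S_i:A_i\to\Q$ with $S_i(a')-S_i(a)=\omega(a',a)$.

Choose $a_i\in A_i\cap A_{i+1}$ and put $u_i=a_i-a_{i-1}\in L_i$. Then $u=(u_i)$ lies in the space $V$ of \S\ref{sub:maslov}. For every $u'\in V$,
\begin{equation}\label{eq:Qu}
Q(u,u')=\sum_j\omega(a_{j-1}-a_0,u_j')=\sum_j\omega(a_j,u'_j).
\end{equation}
Since $\Lambda_1*\Lambda_2=S_1(a_1)-S_2(a_1)$, and similarly for the other pairs, we obtain
\begin{equation}\label{eq:area}
\sum\pm\Lambda_i*\Lambda_j=\sum_i\big(S_i(a_i)-S_i(a_{i-1})\big)=\sum_i\omega(a_i,a_{i-1})=-Q(u).
\end{equation}

\textsc{Step 2}: We construct a 4-manifold and compute its intersection form, following Wall~\cite{wall}.

Let $O$ be an octagon. Attach $Y_i\times[0,1]$ to $F\times O$ along alternate sides, in cyclic order. With $Y_{ij}=Y_i\cup Y_j$, the result is an oriented 4-manifold $W$ with
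\[
\partial W=Y_{12}\sqcup-Y_{32}\sqcup Y_{34}\sqcup-Y_{14}.
\]
It retracts onto the union of the four $Y_i$ along $F$. A class in $H_2(W;\Q)$ therefore determines classes $P_i\in H_2(Y_i,\partial Y_i;\Q)$ with $\sum\partial P_i=0$. The resulting map $H_2(W;\Q)\to V$ is onto, and its kernel comes from $\partial W$.

Such a class is represented by the surfaces $P_i$, the cylinders over $\partial P_i$ along arcs from the four sides to a point $p\in O$, and a 2-chain in $F\times\{p\}$. Represent a second class using another point. Place both points near the side between the fourth and first attaching sides. The $i$th arc of the first family can then be made to cross the $j$th arc of the second family once if $i<j$, and not otherwise. These crossings all have the same sign. Hence the intersection form of $W$ is the pullback of $\varepsilon Q$, where $\varepsilon=\pm1$ depends only on the orientation conventions for $\ZZ$. In particular, $\sigma(W)=\varepsilon\tau$.

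The bundles $TY_i$ and the bundle $TF\oplus\R$ over $F\times O$ fit together to give a rank three bundle $T$ over $W$. It restricts to the tangent bundle on each boundary component. The fields $v_i$ give a nonvanishing section of $T$; let $E$ be its orthogonal complement. Consider a class with $\partial P_i=u_i'$. By the linearity of $\delta$ and~\eqref{eq:Qu}, the value of $c_1(E)$ on it is
\[
\sum_ic_{v_i}(P_i)=2\sum_i\omega(a_i,u_i')=2Q(u,u').
\]
Therefore $c_1(E)^2=4\varepsilon Q(u)$.

\textsc{Step 3}: We show that $\sum\pm\theta(v_i\cup v_j)=c_1(E)^2-3\sigma(W)$.

Let $\nabla$ be a metric connection on the tangent bundle of a closed oriented 3-manifold, possibly disconnected. Put
\[
\Delta(\nabla)=\int_Xp_1(\widetilde\nabla)-3\sigma(X),
\]
where $X$ is any oriented filling and $\widetilde\nabla$ is a connection on $TX$ which is the product extension of $\nabla$ in a collar. By the signature theorem and Novikov additivity, this is well defined. It changes sign with the orientation. Also, $\Delta(\nabla')-\Delta(\nabla)$ is the integral of the Chern--Simons form of the pair $(\nabla,\nabla')$.

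If $v$ is torsion, then $v^\perp$ has a flat connection $\alpha$, and $\theta(v)=\Delta(\alpha\oplus d)$. To see this, take $X$ almost complex and $\widetilde\nabla$ unitary, so that $p_1=c_1^2-2c_2$ as forms. The form $c_1$ vanishes near the boundary, so its square integrates to $c_1(X)^2$. The outward normal is parallel there, so $c_2$ integrates to $\chi(X)$.

Choose metrics on the $Y_i$ which are products near $F$ and which agree on $F$. Give $O$ a metric with right angles which is a product near its sides. Then $W$ has a metric which is a product near $\partial W$. It is locally a product of two manifolds of dimension at most three, so its $p_1$-form vanishes. The Levi-Civita connections $\nabla_{ij}$ of the boundary components thus satisfy $\sum\pm\Delta(\nabla_{ij})=-3\sigma(W)$.

The $\nabla_{ij}$ are the restrictions of a connection $\nabla$ on $T$ which is locally pulled back from $F$ or from some $Y_i$. So the $p_1$-form of $\nabla$ vanishes as well. Choose a connection $\alpha$ on $E$ which is flat near $\partial W$. By Stokes' theorem,
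\[
\sum\pm\big(\theta(v_i\cup v_j)-\Delta(\nabla_{ij})\big)=\int_W\big(p_1(\alpha\oplus d)-p_1(\nabla)\big)=c_1(E)^2.
\]
This proves the claim. Together with Step 2, it gives
\begin{equation}\label{eq:eps}
\sum\pm\grQ(v_i\cup v_j)=\varepsilon\big(Q(u)-\tfrac34\tau\big).
\end{equation}

\textsc{Step 4}: We show that $\varepsilon=-1$.

It suffices to check one example. Choose matched pairs $\{p,p'\}$ and $\{q,q'\}$ such that $h=p'-p$ and $h'=q'-q$ satisfy $\omega(h,h')\neq0$. Choose $s$ containing $M(p)$ but not $M(q)$, and choose transverse Lagrangians $L_1\ni h'$ and $L_2\ni h$.

Let $x_1=x_S$ be a generator of a left test diagram for $L_1$, with $M(S)=s$ and $p\in S$. Let $x_3$ be obtained by replacing $p$ with $p'$. Define generators $x_2$ and $x_4$ of a right test diagram for $L_2$ in the same way, using $\bar s$, $q$ and $q'$. Then $A_3=A_1+h$ and $A_4=A_2-h'$. So $u=(h',h,-h',-h)$ and $Q(u)=2\omega(h',h)\neq0$. By~\eqref{eq:cocycle}, $\tau=0$.

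The four glued generators lie in one closed diagram. There $\grQ$ and $\gr*\gr$ are both lifts, so they differ by a constant. Hence the left sides of~\eqref{eq:area} and~\eqref{eq:eps} agree when $\Lambda_i=\gr(x_i)$, and $\varepsilon=-1$.

The proposition now follows from~\eqref{eq:cocycle}, \eqref{eq:area} and~\eqref{eq:eps}.
\end{proof}

\section{The pairing theorems}\label{sec:pair}

\subsection{Generators}\label{sub:gens}
We first prove~\eqref{eq:main} for the lift of Definition~\ref{def:gr}. Consider a left diagram $\mathcal X$ and a right diagram $\mathcal X'$. The defect of a torsion generator $x\cup x'$, computed with the cosets $\gr(x)$ and $\gr(x')$, does not depend on the generator, because $\grQ$ and $\gr*\gr$ are both lifts. We denote it by $D(\mathcal X,\mathcal X')$. Since $\tau$ vanishes when two of its three arguments coincide, Definition~\ref{def:gr} gives
\begin{equation}\label{eq:Dzero}
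D(\mathcal X,\K_{-\ZZ})=D(\K_\ZZ,\mathcal X')=0.
\end{equation}

Now let $\HD_1$ and $\HD_2$ be diagrams for $Y_1$ and $Y_2$. Choose a right test diagram $\mathcal V$ whose Lagrangian is transverse to $L_{Y_1}$ and $\ell$. Then choose a left test diagram $\mathcal U$ whose Lagrangian is transverse to $L_{Y_2}$, to $\ell$ and to that of $\mathcal V$.

Let $\mathcal X\in\{\HD_1,\K_\ZZ\}$ and $\mathcal X'\in\{\HD_2,\K_{-\ZZ}\}$. Pick a torsion generator of $\mathcal X\cup\mathcal X'$, and pick generators of $\mathcal U$ and $\mathcal V$ with the same boundary value as its two halves. By transversality, all four glued generators are torsion. Proposition~\ref{prop:four} gives
\[
D(\mathcal X,\mathcal X')=D(\mathcal X,\mathcal V)+D(\mathcal U,\mathcal X')-D(\mathcal U,\mathcal V).
\]
Combining the four equations of this form with~\eqref{eq:Dzero}, we obtain
\[
D(\HD_1,\HD_2)=D(\HD_1,\K_{-\ZZ})+D(\K_\ZZ,\HD_2)-D(\K_\ZZ,\K_{-\ZZ})=0.
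\]
This is~\eqref{eq:main}.

Next we prove the formula in Theorem~\ref{thm:bimod}, in the notation of \S\ref{sub:glue}. Both sides are lifts for $\HD_1\cup\HD_2$. So it is enough to compare them after composing with $\kappa_{-\ZZ_0}$ and $\kappa_{-\ZZ_2}$, omitting these if the corresponding circles are empty. The left side then becomes $\grQ$.

By associativity and Definition~\ref{def:gr}, the lift $\kappa_{-\ZZ_0}*\gr$ is the grading $\gr$ of the diagram $\K_{-\ZZ_0}\cup\HD_1$, whose Lagrangian is $L_1'$. The same holds for $\HD_2\cup\K_{-\ZZ_2}$ and $L_2'$. By~\eqref{eq:main} for these two diagrams, the right side also becomes $\grQ$.

\subsection{Arbitrary vector fields}\label{sub:theta}
Let $v$ be a torsion field on a left manifold $Y$. Choose a generator $y$ of a right test diagram, with the same boundary value as $v$ and with Lagrangian transverse to $L_Y$. We define $\Theta(v)$ to be the unique coset over $A_v$ for which the defect of $v$ and $v_y$, computed with $\Theta(v)$ and $\gr(y)$, is zero. We define $\Theta$ on right manifolds in the same way.

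Given two choices $y$ and $\tilde y$, take a left test generator $x$ whose Lagrangian is transverse to both of theirs. The defects of $x\cup y$ and $x\cup\tilde y$ vanish by \S\ref{sub:gens}. So Proposition~\ref{prop:four} shows that $\Theta(v)$ does not depend on the choice. Equation~\eqref{eq:main} shows that $\Theta(v_x)=\gr(x)$ for every torsion generator $x$.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The criterion for $v_1\cup v_2$ to be torsion was noted after Lemma~\ref{lem:chern}. Apply Proposition~\ref{prop:four} with $v_3$ and $v_4$ given by test generators, chosen so that $L_4$ is transverse to $L_1$, and $L_3$ is transverse to $L_2$ and $L_4$. The defects $D_{14}$ and $D_{32}$ vanish by the definition of $\Theta$, and $D_{34}$ vanishes by~\eqref{eq:main}. Hence $D_{12}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg} and of Theorem~\ref{thm:mod}(a),(b)]
By (V2), we have $\Theta(\lambda v)=\lambda\Theta(v)$. Two fields in the same relative Spin$^c$ structure differ by a power of $\lambda$, and $\lambda$ acts freely on cosets. This proves Theorem~\ref{thm:mod}(b).

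Let $g\in G(s,t)$ with $|s|=|t|=k$. Relative Chern numbers add under concatenation. So there is $h\in H$, depending only on $g$, such that $A_{vg}=A_v+h$ for all left $v$ and $A_{gv'}=A_{v'}+h$ for all right $v'$. Here $2\omega(h,\cdot)$ is the relative Chern class of $g^\perp$, evaluated on cylinders, plus a linear map which depends only on $s$ and $t$. We can therefore write
\[
\Theta(vg)=\Theta(v)\,(j(v),h),\qquad\Theta(gv')=(j'(v'),h)\,\Theta(v').
\]
Since $vg\cup v'=v\cup gv'$, Theorem~\ref{thm:pair} gives $j(v)=j'(v')$ whenever the two Lagrangians are transverse. Hence $j$ and $j'$ are the same constant, and we set $\F(g)=(j,h)$. This proves Theorem~\ref{thm:mod}(a).

An element of $\HH$ which fixes a coset of every Lagrangian is trivial. So $\F(g)$ is determined by its action on the cosets $\Theta(v)$. It follows that $\F$ is a $\Z$-equivariant functor.

The relative Spin$^c$ structures on $F\times[0,1]$ form an affine space over the torsion-free group $H_\Z$, and the relative Chern class varies by twice their difference. So $h$ ranges over a coset of $H_\Z$, and it determines $g$ up to a power of $\lambda$. Thus $\F$ is injective on $G(s,t)$, and its image consists of one $\Z$-orbit over each point of that coset.

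Let $a$ be an algebra generator from $s$ to $t$. Choose one point of each matched pair carrying a horizontal strand of $a$. Let $S$ consist of these points and the initial points of the chords of $a$, and let $T$ consist of these points and the final points. In any test diagram, the domain $B$ from $x_S$ to $x_T$ satisfies $\gr'(a)=\lambda^ng'(B)$ for some integer $n$. By (V4),
\[
\gr(x_S)\,\F(\gr_{\rm top}(a))=\lambda^n\gr(x_T)=\gr(x_S)\gr(a).
\]
This holds for every Lagrangian, so $\F(\gr_{\rm top}(a))=\gr(a)$. By Lemma~\ref{lem:gen}, the image $\F(G(s,t))$ contains $\overline{G'(s,t)}$. Both sets consist of one $\Z$-orbit over each point of a coset of $H_\Z$, so they are equal.
\end{proof}

\section{Invariance and uniqueness}\label{sec:inv}

\subsection{Invariance}
We now complete the proofs of Theorems~\ref{thm:mod} and~\ref{thm:bimod}. Let $\HD$ and $\HD'$ be diagrams for a bordered manifold $Y$, and let $\fs$ be torsion. By~\cite[Thm.~10.39]{lot}, there is a homotopy equivalence $f:\CFA(\HD,\fs)\to\CFA(\HD',\fs)$ which is homogeneous with respect to an isomorphism of the relative grading sets. These sets are transitive, and the stabilizer of the relative grading of $x$ determines $A_x$. Hence $f$ multiplies $\gr$ by a fixed $\lambda^t$.

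Tensor $f$ with the type $D$ module of a test diagram whose Lagrangian is transverse to $L_Y$. The structure $\fs$ extends to the resulting closed manifold, and all of its extensions are torsion. By~\eqref{eq:main} and the graded pairing theorem of~\cite[Ch.~10]{lot}, we obtain an automorphism of the sum of the groups $\HF$ over these extensions, which raises $\grQ$ by $t$. This sum is finite-dimensional, and it is nonzero by~\eqref{eq:nonzero}. Therefore $t=0$. The proof for $\CFD$ is the same.

The bimodules $\CFAA$ and $\CFDD$ are obtained from the modules of the drilled diagram by restriction and induction~\cite[\S6]{lotb}. By \S\ref{sub:dom}, their grading is $\lambda^{\pm w(x)/2}$ times a lift for the drilled diagram. This lift is normalized by gluing on the boundary connected sum of two diagrams $\K$. By~\eqref{eq:main}, it differs from the grading $\gr$ of the drilled diagram by a shift which depends only on $L_Y$. So these two bimodules are invariant.

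Finally, the relatively graded equivalence for $\CFDA$ in~\cite[\S6]{lotb} multiplies $\gr$ by some $\lambda^t$ on each summand with fixed $\fs$ and $w$. Tensor it with the type $AA$ bimodule of the identity. By the gluing formula and the invariance of $\CFAA$, we obtain a self-equivalence of a type $AA$ summand with the same shift. If this summand has nonzero homology, then $t=0$, because the homology is finite-dimensional and $\lambda$ acts freely. Otherwise the original summand is contractible, since the identity bimodule is invertible, and there is nothing to prove. \qed

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Write the given lift for $\HD$ as $\lambda^{f(\HD)}\gr$. For a closed diagram, (i) and~\eqref{eq:nonzero} show that $f$ depends only on the manifold, and that $f(S^3)=0$. Subtracting~\eqref{eq:main} from (ii) gives
\begin{equation}\label{eq:f}
f(Y_1\cup Y_2)=f(\HD_1)+f(\HD_2)+(c-\tfrac34)\,\tau(L_{Y_1},L_{Y_2},\ell).
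\end{equation}

Take $k=1$ and an integral basis with $\omega(e_1,e_2)=1$. Let $Y_1,\dots,Y_4$ be solid tori with meridians $e_1$, $e_1+e_2$, $e_2$ and $e_2-e_1$. All four unions $Y_{ij}$ are $S^3$, and $\tau(L_1,L_2,L_3,L_4)=-2$. The alternating sum of~\eqref{eq:f} gives $c=3/4$.

Equation~\eqref{eq:f} now shows that $f(\HD_1)$ depends only on the bordered manifold $Y_1$. Let $\phi$ be a mapping class of $F$. We can use $\phi$ to reparametrize either side of a union, so
\[
f(Y_1\phi)-f(Y_1)=f(\phi Y_2)-f(Y_2).
\]
This number is therefore independent of $Y_1$, and it defines a homomorphism from the mapping class group to $\Q$. That group has finite abelianization~\cite[\S5.1]{fm}, so the homomorphism is zero.

Every closed manifold is obtained from $S^3$ by regluing a Heegaard splitting, so $f$ vanishes on closed manifolds. By~\eqref{eq:f}, $f(\HD_1)=-f(\K_{-\ZZ})$ for every diagram $\HD_1$ with boundary $\ZZ$.
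\end{proof}

\begin{rmk}
The four solid tori give a direct check of the sign and the coefficient in~\eqref{eq:main}. Let $p_1<\dots<p_4$ be the points of $\pts$, and put $e_1=p_3-p_1$ and $e_2=p_4-p_2$. In the coordinates $(t;\mu,\nu)=(t,\mu e_1+\nu e_2)$, the chords $\rho_1,\rho_2,\rho_3$ have gradings
\[
(-\tfrac12;\tfrac12,-\tfrac12),\qquad(-\tfrac12;\tfrac12,\tfrac12),\qquad(-\tfrac12;-\tfrac12,\tfrac12).
\]
The structure maps determine the lines $A_i$ and the functions $S_i$ of Proposition~\ref{prop:four}, up to one additive constant for each torus:
\[
\begin{array}{c|c|c|c}
 & \text{structure maps} & A_i & S_i\\ \hline
Y_1 & m_3(x,\rho_2,\rho_1)=x & \nu=-1/4 & -\mu/4\\
Y_2 & \partial x=\rho_{123}y,\ \partial y=\rho_2x & \nu-\mu=1/2 & \mu/2\text{ for }x\text{ and }y\\
Y_3 & m_3(x,\rho_3,\rho_2)=x & \mu=1/4 & -\nu/4\\
Y_4 & \partial x=(\rho_1+\rho_3)y & \mu+\nu=0 & 0\text{ for }x,\ 1/2\text{ for }y
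\end{array}
\]
Each union has one generator. The products $*$ for $Y_{12},Y_{32},Y_{34},Y_{14}$ are $\frac9{16},-\frac5{16},\frac1{16},-\frac9{16}$. Their alternating sum is $\frac32$, which cancels $\frac34\tau=-\frac32$, as it must for four copies of $S^3$.
\end{rmk}

\subsection{Applications}\label{sub:app}
The algorithm of~\cite{lotc} computes $\HF$ by factoring the gluing map of a Heegaard splitting, and by~\cite{lotq} it computes the relative $\Q$-grading. It can now be made to compute the absolute one.

\begin{cor}
Let $S^3=U\cup V$ be the standard Heegaard splitting of genus $k$, and let $Y$ be obtained by regluing it by a word in the Lickorish generators. Then $\grQ$ on $\HF(Y)$ is computed, by linear algebra over $\Q$, from the relatively graded invariants of $U$, $V$ and the generators and their inverses.
\end{cor}

\begin{proof}
Each piece has a single Spin$^c$ structure, after drilling if it is a mapping cylinder. So in the idempotents with $|s|=k$, its relative grading determines $\gr$ up to one constant. The constants of $U$ and $V$ enter only through their sum, which is fixed by~\eqref{eq:main} and $U\cup V=S^3$.

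Each Lickorish generator $\phi$ is a twist along a curve which bounds a disk in $U$ or in $V$. So regluing by $\phi^{\pm1}$ gives $S^3$ again, and this fixes the constant of $\phi^{\pm1}$. Now apply Theorem~\ref{thm:bimod} once for each letter of the word, and then apply~\eqref{eq:main}.
\end{proof}

\begin{cor}
Let $Y$ be obtained by gluing the exteriors of two knots in $S^3$. The absolutely $\Q$-graded group $\bigoplus_{\fs\text{ torsion}}\HF(Y,\fs)$ is determined by the gluing map and the two complexes $\mathit{CFK}^-$.
\end{cor}

\begin{proof}
The relatively graded bordered invariants of a knot exterior are determined by $\mathit{CFK}^-$~\cite[Ch.~11 and App.~A]{lot}. The exterior has one Spin$^c$ structure, so $\gr$ is determined up to one constant. The meridional filling is $S^3$, which fixes that constant. The result follows from Theorems~\ref{thm:pair} and~\ref{thm:bimod}.
\end{proof}

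The last corollary has no torsion hypothesis on the closed manifold. Applied to a Heegaard splitting, it describes the grading of~\cite{hr1} algebraically in every Spin$^c$ structure.

\begin{cor}
Suppose that $H_1(Y_i;\Z)$ is torsion-free and $H_2(Y_i;\Z)=0$ for $i=1,2$. Let $v_i$ and $v_i'$ be fields on $Y_i$ with boundary values $v_s$ and $v_t$, respectively. Then $v_1\cup v_2$ and $v_1'\cup v_2'$ are homotopic if and only if there is $g\in G'(s,t)$ with
\[
\Theta(v_1')=\Theta(v_1)\,\bar g\qquad\text{and}\qquad\Theta(v_2)=\bar g\,\Theta(v_2').
\]
\end{cor}

\begin{proof}
By~\cite[Prop.~4.2]{hr2}, the glued fields are homotopic exactly when $v_1'=v_1\gamma$ and $v_2=\gamma v_2'$ for some $\gamma\in G(s,t)$. Every field on $Y_i$ is torsion. Since $H^2(Y_i,\partial Y_i)\cong H_1(Y_i)$ is torsion-free, the set $A_v$ determines the relative Spin$^c$ structure of $v$. So, by Theorem~\ref{thm:mod}(b), $\Theta$ is injective on the classes with a given boundary value. The corollary follows from Theorems~\ref{thm:alg} and~\ref{thm:mod}(a).
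\end{proof}

\begin{thebibliography}{99}

\bibitem{ep} M. Entov and L. Polterovich, \emph{Lie quasi-states}, J. Lie Theory \textbf{19} (2009).

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{gom} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998).

\bibitem{hlw} J. Hom, T. Lidman and L. Watson, \emph{The Alexander module, Seifert forms, and categorification}, J. Topol. \textbf{10} (2017).

\bibitem{hr1} Y. Huang and V. G. B. Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, J. Symplectic Geom. \textbf{15} (2017); arXiv:1112.0290.

\bibitem{hr2} Y. Huang and V. G. B. Ramos, \emph{A topological grading on bordered Heegaard Floer homology}, Quantum Topol. \textbf{6} (2015), 403--449. Numbering follows arXiv:1211.7367.

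\bibitem{ll} D. Lee and R. Lipshitz, \emph{Covering spaces and $\Q$-gradings on Heegaard Floer homology}, J. Symplectic Geom. \textbf{6} (2008); arXiv:math/0608001.

\bibitem{lev} A. S. Levine, \emph{Nonsurjective satellite operators and piecewise-linear concordance}, Forum Math. Sigma \textbf{4} (2016); arXiv:1405.1125.

\bibitem{lot} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018).

\bibitem{lotb} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015).

\bibitem{lotc} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Computing $\HF$ by factoring mapping classes}, Geom. Topol. \textbf{18} (2014).

\bibitem{lotq} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Relative $\Q$-gradings from bordered Floer theory}, Michigan Math. J. \textbf{67} (2018); arXiv:1211.6990.

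\bibitem{mor} S. Morita, \emph{Casson invariant, signature defect of framed manifolds and the secondary characteristic classes of surface bundles}, J. Differential Geom. \textbf{47} (1997).

\bibitem{os1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004).

\bibitem{os2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\bibitem{os3} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

\bibitem{pet} I. Petkova, \emph{An absolute $\Z/2$ grading on bordered Heegaard Floer homology}, New York J. Math. \textbf{28} (2022), 90--116.

\bibitem{tho} T. Thomas, \emph{The Maslov index as a quadratic space}, Math. Res. Lett. \textbf{13} (2006).

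\bibitem{tur} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem{wall} C. T. C. Wall, \emph{Non-additivity of the signature}, Invent. Math. \textbf{7} (1969).

\end{thebibliography}

\end{document}
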